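\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite,array}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact Degrees of Freedom of Cache-Aided Linear Cellular Networks, and a Converse for Every Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines the degrees of freedom (DoF) of Wyner's linear cellular network, in which each user hears two base stations (BSs), with caches at both the BSs and the users. The result holds for every network size and every pair of cache sizes, and it gives the capacity to within a constant gap. Each file may be coded in any way, linear or not, and coding across files gives no gain as the library grows. In a long network without user caches, the reciprocal of the per-user DoF is piecewise linear in the BS cache size $\mu$ and has infinitely many corner points, located at $\mu=1-k/(2^{k+1}-2)$ with DoF $1-1/(2^{k+1}-1)$ for $k=1,2,\ldots$. These points are achieved by an uncoded placement that leaves gaps at all dyadic spacings. User caches provide exactly their local gain. For the converse, we run a given code on a library that is resampled from one user to the next, and combine the resulting inequalities along a binary tree. The converse applies to every topology. For the two-dimensional grid network, it gives a bound that does not presuppose a particular placement.
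\end{abstract}

\section{Introduction}
Storing popular content at the edge of a wireless network can reduce both traffic and interference. Caches at the users create multicast opportunities \cite{MN}, and overlapping caches at the base stations (BSs) allow joint transmission without backhaul \cite{MNic}. The basic question is how the delivery rate depends on the cache sizes when the placement is chosen optimally. For networks of general size, the known answers are approximate. The shared-link tradeoff is known within a factor of about $2$ \cite{YMA}. For fully connected interference networks, the works \cite{XTL,STS,HND} characterize the degrees of freedom (DoF) within constant factors, and exactly in parts of the parameter range.

In a cellular network, each user hears only a few BSs. The standard tractable model of this situation is Wyner's linear network \cite{Wyner}. The work \cite{WTS} studies user caches in this network. The work \cite{XTZ} considers linear networks with caches at all nodes and obtains the optimal latency within a factor of $2$, and exactly in part of the cache size region. Further schemes for this model appear in \cite{Cheng}. For two-dimensional networks, \cite{NMA} gives an order-optimal result for the hexagonal topology under one-shot linear delivery. Cao and Tao \cite{CT} study a square grid, with a converse that holds for a given uncoded placement.

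These works leave two questions open. The first is which placement is best. Periodic placements with a short period are natural, but a neutralizing signal can travel across many cells, so the best pattern need not be local. The second is how to bound all placements at once. The genie-aided bounds of \cite{STS,XTZ} count the bits held by a set of BSs. They cannot tell whether the overlaps between neighboring caches fit together along a long chain of BSs.

In this work, we answer both questions for the linear network with $K$ users, each of which hears two BSs. Let $\mu_T$ and $\mu_R$ be the fractions of the library that a BS and a user can store. Define
\begin{equation}\label{beta}
\beta(b)\triangleq kb-2^{k+1}+2\qquad\text{for integers } 2^k\le b\le 2^{k+1},\ k\ge0 .
\end{equation}
The two expressions that \eqref{beta} gives at a power of two agree. We prove that whenever delivery is possible, that is, when $2\mu_T+\mu_R\ge1$, the optimal per-user DoF $d$ satisfies
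\begin{equation}\label{main}
\frac1d=1-\mu_R+\max_{3\le b\le K+1}\frac{\big[\,b(1-\mu_T-\mu_R)-(1-\mu_R)\,\big]^+}{\beta(b)} .
\end{equation}
To our knowledge, this is the first complete characterization of the tradeoff for an interfering cellular network of arbitrary size with caches at both ends. The contributions are as follows.

$\bullet$ \emph{Achievable DoF}: We give an uncoded placement in which the $i$-th group of subfiles is missing from one BS in every $2^i$. A user close to an idle user is served from a group with frequent gaps, and a user far from it is served from a group with rare gaps. One idle user thus supports all the groups at once. For $\mu_R=0$ and large $K$, the excess $1/d-1$ behaves as $(1-\mu_T)/\log\frac1{1-\mu_T}$ near $\mu_T=1$. The schedule and the zero-forcing chains are taken from the study of linear networks with message sharing \cite{LSW,EAV}. The placement that supports them is new.

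$\bullet$ \emph{Converse}: We prove a bound for every topology and every code. We attach a separate copy of the library to each user on a path, so that adjacent copies agree on the cache of the BS between them. No user can distinguish this situation from the real one. Decodability limits how much the library can change along the path, whereas small caches force it to change quickly. Conditionally independent copies are the device of Zhang and Yeung \cite{ZY}, and they were iterated by Mat\'u\v{s} \cite{Matus}. What we add is to operate the delivery code on such a chain of copies.

$\bullet$ \emph{Consequences}: In the linear network, neither coded placement nor coded multicasting improves the DoF. For the grid of \cite{CT}, we obtain a converse that is not tied to a given placement, and we show that the placement used there is suboptimal for large caches even among uncoded placements. We do not determine the exact tradeoff of the grid.

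Section II describes the model. Section III presents the scheme. Section IV proves the converse and the optimality result, and Section V concludes. The proof of the main lemma is in the appendix.

Notations: $[x]^+=\max\{x,0\}$ and $[n]=\{1,\ldots,n\}$. Logarithms are to base $2$. We write $H(\cdot)$ for entropy and $h(\cdot)$ for differential entropy.

\section{System Model}
\subsection{Cellular Network Model}
A network consists of finitely many single-antenna BSs and users. User $j$ hears a set $\mathcal M_j$ of BSs and receives
\begin{equation}
y_j(t)=\sum_{a\in\mathcal M_j}h_{j,a}(t)\,x_a(t)+n_j(t),
\end{equation}
where the noises are independent with distribution $\mathcal{CN}(0,1)$. The collection of gains is i.i.d.\ over time, independent of the files and the noises, and known to all nodes. We write $\mathbf H$ for the gains over the whole transmission. We assume that
\begin{equation}\label{gamma}
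\mathbb E\,\big|\log|h_{j,a}(t)|\big|\le\gamma<\infty
\end{equation}
for every link. This covers Rayleigh fading as well as arbitrary nonzero constant gains. Each BS has average power at most $P$ for every demand.

Two topologies are of particular interest.
\begin{itemize}
\item The \emph{linear network} has BSs $0,1,\ldots,K$ and users $1,\ldots,K$, where $K\ge2$ and $\mathcal M_j=\{j-1,j\}$. We write $A_j=h_{j,j-1}$ and $B_j=h_{j,j}$.
\item The \emph{grid network} \cite{CT} has one user in each of $n\times n$ square cells. A user hears the four BSs at the corners of its cell.
\end{itemize}

\subsection{Cache Model}
The library $W=(W_1,\ldots,W_L)$ consists of $L\ge2$ independent uniform files of $F$ bits each. Before the demands and the gains are known, BS $a$ stores a function $Z_a$ of $W$ and user $j$ stores a function $U_j$ of $W$, with
\begin{equation}
H(Z_a)\le\mu_TLF,\qquad H(U_j)\le\mu_RLF,\qquad 0\le\mu_R<1 .
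\end{equation}
A placement is \emph{file-wise} if $Z_a=(Z_{a,\ell})_{\ell\in[L]}$ and $U_j=(U_{j,\ell})_{\ell\in[L]}$, where $Z_{a,\ell}$ and $U_{j,\ell}$ are arbitrary functions of $W_\ell$. This class contains all uncoded placements and the intra-file coding of \cite{STS}. It also allows different files to receive different amounts of memory. A placement with no restriction is called \emph{joint}.

In the delivery phase, each user requests one file. Each BS sends a codeword of length $T$, which is any function of its cache, the demands and $\mathbf H$. Each user decodes from its received signal, its cache, the demands and $\mathbf H$. The error probability $P_e$ is the maximum over all demands and all users.

\subsection{Performance Metric}
A rate $R$ is achievable if there are codes with $F\to\infty$, $F/T\to R$ and $P_e\to0$. Let $C(P)$ be the supremum of the achievable rates under file-wise placement. The per-user DoF is
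\begin{equation}
d\triangleq\limsup_{P\to\infty}\frac{C(P)}{\log P}.
\end{equation}
We write $d_{\rm joint}$ for the same quantity under joint placement. The reciprocal $1/d$ is the normalized delivery time of \cite{STS}.

\section{Achievable DoF}
For $\mu\ge\frac12$, let
\begin{equation}
f_K(\mu)\triangleq1+\max_{3\le b\le K+1}\frac{[\,b(1-\mu)-1\,]^+}{\beta(b)},
\end{equation}
and let $\delta\triangleq(1-\mu_R)f_K\big(\frac{\mu_T}{1-\mu_R}\big)$. Then $\delta$ is the right-hand side of \eqref{main}.

\begin{theorem}\label{thm:ach}
In the linear network with $2\mu_T+\mu_R\ge1$, an uncoded placement achieves
\begin{equation}
C(P)\ge\frac{\log P-c}{\delta},
\end{equation}
where $c$ does not depend on $P$.
\end{theorem}

We first take $\mu_R=0$. We show that $(\mu_T,1/d)$ can equal each of the points
\begin{equation}\label{corners}
\mathsf P_k=\Big(1-\frac{k}{2^{k+1}-2},\ 1+\frac1{2^{k+1}-2}\Big),\quad k\ge1,\qquad\text{and}\qquad \mathsf Q=\Big(\frac K{K+1},\ 1\Big).
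\end{equation}
The other cache sizes are treated in Section \ref{sec:share}.

\subsection{Zero-Forcing Chains}\label{sec:chain}
Let $w$ be a symbol intended for user $j$. The \emph{right chain} of length $s$ uses BSs $j,\ldots,j+s-1$, which send
\begin{equation}\label{right}
x_j=B_j^{-1}w,\qquad x_a=-B_a^{-1}A_a\,x_{a-1}\quad(j<a\le j+s-1).
\end{equation}
User $j$ receives $w$. Each user $a$ with $j<a<j+s$ receives $A_ax_{a-1}+B_ax_a=0$. Hence only user $j+s$ suffers interference. The \emph{left chain} of length $s$ uses BSs $j-1,\ldots,j-s$, which send
\begin{equation}\label{left}
x_{j-1}=A_j^{-1}w,\qquad x_{a-1}=-A_a^{-1}B_a\,x_a\quad(j-s<a\le j-1).
\end{equation}
It interferes only with user $j-s$. A chain that reaches BS $0$ or BS $K$ is stopped there and interferes with no one. A chain can be used for a subfile provided that all of its BSs store that subfile.

Suppose that some users are idle, that every other user has one chain of length at most $m$, and that these chains interfere only with idle users. The BSs superpose the chains. Let $\zeta_j(t)$ be the larger of $1$ and the largest magnitude of a coefficient in the chain of user $j$. We feed this chain with a Gaussian codeword of power $P/(4m^2)$, divided by $\zeta_j(t)$. At most $2m$ chains use any one BS, so the power constraint holds by the triangle inequality. Each coefficient is, up to sign, a product of at most $2m$ gains and inverse gains, all drawn from the same $2m$ links. Hence $\mathbb E\log\zeta_j\le2m\gamma$ by \eqref{gamma}. Every active user therefore has an interference-free channel of rate
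\begin{equation}\label{chainrate}
\mathbb E\log\Big(1+\frac{P}{4m^2\zeta_j^2}\Big)\ge\log P-\log(4m^2)-4m\gamma .
\end{equation}

\subsection{The Points $\mathsf P_k$ (Dyadic Placement)}
We begin with the example $k=2$. Each file is split into six subfiles. Two of them are labeled $(1,r)$ with $r\in\mathbb Z/2$, and four are labeled $(2,r)$ with $r\in\mathbb Z/4$. BS $a$ stores all of them except $(1,a\bmod2)$ and $(2,a\bmod4)$, so $\mu_T=\frac23$. Delivery takes seven phases, and in each phase every seventh user is idle. Every active user directs its chain at the nearest idle position, as shown in Table \ref{tab:ex}. Each user obtains all six subfiles in seven phases, so $d=\frac67$.

\begin{table}[h]
\centering
\caption{The seven phases of user $j$ for $k=2$}\label{tab:ex}
\begin{tabular}{|c|c|c|}
\hline
Nearest idle position & BSs in the chain & Subfile delivered\\ \hline
$j-3$ & $j-3,\ j-2,\ j-1$ & $(2,\ j\bmod4)$\\ \hline
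$j-2$ & $j-2,\ j-1$ & $(2,\ j+1\bmod4)$\\ \hline
$j-1$ & $j-1$ & $(1,\ j\bmod2)$\\ \hline
$j$ & none & none\\ \hline
$j+1$ & $j$ & $(1,\ j+1\bmod2)$\\ \hline
$j+2$ & $j,\ j+1$ & $(2,\ j+2\bmod4)$\\ \hline
$j+3$ & $j,\ j+1,\ j+2$ & $(2,\ j+3\bmod4)$\\ \hline
\end{tabular}
\end{table}

For general $k$, split each file into $2^{k+1}-2$ equal subfiles labeled $(i,r)$, where $i\in[k]$ and $r\in\mathbb Z/2^i$. BS $a$ stores subfile $(i,r)$ of every file if and only if $a\not\equiv r\pmod{2^i}$. Each BS omits exactly $k$ subfiles of each file, which gives the cache size in \eqref{corners}.

Delivery takes $N=2^{k+1}-1$ phases of equal length. In phase $\tau\in\mathbb Z/N$, the users congruent to $\tau$ modulo $N$ are idle. For an active user $j$, let $e$ be the integer nearest to $j$ with $e\equiv\tau\pmod N$. It is unique because $N$ is odd. Put $s=|e-j|$, so that $1\le s\le2^k-1$, and choose $i\in[k]$ with $2^{i-1}\le s<2^i$.
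\begin{itemize}
\item If $e=j+s$, send subfile $(i,\ j+s\bmod2^i)$ of the requested file on the right chain of length $s$.
\item If $e=j-s$, send subfile $(i,\ j-s-1\bmod2^i)$ on the left chain of length $s$.
\end{itemize}
In the first case, the BSs of the chain lie at distances between $1$ and $s$ from $j+s$. In the second case, they lie at distances between $1$ and $s$ from $j-s-1$. Since $s<2^i$, they all store the subfile. The chain interferes only with user $e$, which is idle or does not exist.

Over the $N$ phases, $e-j$ takes each value from $-(2^k-1)$ to $2^k-1$ once. Fix $i$, and let $s$ run from $2^{i-1}$ to $2^i-1$. Modulo $2^i$, the right chains deliver the labels $j+2^{i-1},\ldots,j+2^i-1$, and the left chains deliver the labels $j,\ldots,j+2^{i-1}-1$. Thus user $j$ receives every subfile exactly once. It receives $N-1$ subfiles in $N$ phases, each at the rate \eqref{chainrate} with $m=2^k-1$. This achieves $\mathsf P_k$.

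\subsection{The Point $\mathsf Q$ (No Idle User)}
Split each file into $K+1$ equal subfiles labeled $0,\ldots,K$, and store subfile $r$ at every BS except BS $r$. In phase $r$, each user $j\le r$ receives subfile $r$ on a left chain that runs to BS $0$. Each user $j>r$ receives it on a right chain that runs to BS $K$. No chain uses BS $r$, and no chain causes interference. This achieves $\mathsf Q$, with $m=K$ in \eqref{chainrate}.

\subsection{Other Cache Sizes}\label{sec:share}
Consider the line
\begin{equation}\label{line}
b(1-\mu_T)-1=\beta(b)\,(1/d-1).
\end{equation}
By \eqref{beta}, the point $\mathsf P_k$ lies on this line for every $b$ with $2^k\le b\le2^{k+1}$. The point $\mathsf Q$ lies on it for $b=K+1$.

Choose $k_0\ge1$ with $2^{k_0}<K+1\le2^{k_0+1}$. The cache sizes of $\mathsf P_1,\ldots,\mathsf P_{k_0},\mathsf Q$ increase from $\frac12$ to $\frac K{K+1}$. For $k<k_0$, the segment $\mathsf P_k\mathsf P_{k+1}$ lies on \eqref{line} with $b=2^{k+1}$. The segment $\mathsf P_{k_0}\mathsf Q$ lies on \eqref{line} with $b=K+1$. Splitting each file between two adjacent schemes achieves every point on these segments, because both the cache sizes and the delivery times add. For $\mu_T\ge\frac K{K+1}$, we use $\mathsf Q$. In all cases the resulting reciprocal DoF is at most $f_K(\mu_T)$.

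If $\mu_R>0$, every user stores the first $\mu_RF$ bits of each file. We apply the scheme above to the remaining $(1-\mu_R)F$ bits, for which the normalized BS cache size is $\mu_T/(1-\mu_R)\ge\frac12$. Together with \eqref{chainrate}, this proves Theorem \ref{thm:ach}.

\subsection{Comparison with Short-Period Placements}
Let $\mu_R=0$ and write $\mu=\mu_T$. If the placement is invariant under a shift by two BSs, the two basic choices are to alternate two halves of each file and to store everything. Memory sharing between them gives $1/d=2-\mu$. Table \ref{tab:cmp} compares this with the dyadic placement. At $\mathsf P_k$ the excess $1/d-1$ equals $(1-\mu)/k$, which is smaller by a factor of $k$.

\begin{table}[h]
\centering
\caption{Per-user DoF at the first corner points}\label{tab:cmp}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\mu$ & $1/2$ & $2/3$ & $11/14$ & $13/15$ & $57/62$\\ \hline
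Period two & $2/3$ & $3/4$ & $14/17$ & $15/17$ & $62/67$\\ \hline
Dyadic & $2/3$ & $6/7$ & $14/15$ & $30/31$ & $62/63$\\ \hline
\end{tabular}
\end{table}

The scheme also applies to the grid. There, \cite[Theorem 3]{CT} shows that the placement of \cite{CT} cannot do better than $1/d=1+\frac{1-\mu}3$ for $\mu\ge\frac12$ in a large network.

\begin{corollary}\label{cor:gridach}
In a grid network of any size, an uncoded placement achieves every point $\mathsf P_k$. In particular, $1/d<1+\frac{1-\mu}3$ is achievable for $\frac{11}{14}<\mu<1$.
\end{corollary}
\begin{IEEEproof}
Silence the last column of BSs. Let every BS in row $a$ store what BS $a$ stores in the linear network. Then row $j$ of users receives $A_jx_{j-1}+B_jx_j$ plus noise. Here $x_a\in\mathbb C^n$ is the signal of row $a$, and $A_j,B_j$ are $n\times n$ bidiagonal matrices with nonzero diagonals. The chains \eqref{right} and \eqref{left} apply as written, with $w\in\mathbb C^n$ holding one symbol for each user in the row. Every BS of a chain stores the relevant subfile of all files, so it can compute its own coordinate. The logarithms of the norms of the chain coefficients have finite means by \eqref{gamma}, so each active user again has rate $\log P-O(1)$. Finally, $(1/d-1)/(1-\mu)<\frac13$ on the segments $\mathsf P_k\mathsf P_{k+1}$ with $k\ge3$, except at $\mathsf P_3$.
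\end{IEEEproof}

\section{Converse}
We first prove a bound for general topologies and then apply it to the linear and grid networks.

\subsection{Outer Bound for a General Topology}
A \emph{path with $b$ BSs} consists of distinct BSs, relabeled $0,\ldots,b-1$, and distinct users, relabeled $1,\ldots,b-1$, such that user $j$ hears BSs $j-1$ and $j$. The users may hear other BSs as well, and the rest of the network is arbitrary.

\begin{theorem}\label{thm:conv}
Suppose that a network contains a path with $b\ge2$ BSs, and that each user on the path hears at most $D$ BSs. Put
\begin{equation}\label{Gamma}
\Gamma_b\triangleq b\big(1-(D-1)\mu_T-\mu_R\big)-\big(1-(D-2)\mu_T-\mu_R\big).
\end{equation}
Under file-wise placement, no positive rate is achievable if $\Gamma_2>0$. If $b\ge3$, then
\begin{equation}\label{convbound}
C(P)\le\frac{\log(1+P)+c}{1-\mu_R+[\Gamma_b]^+/\beta(b)},
\end{equation}
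where $c$ depends only on $b$, $D$ and $\gamma$. Under joint placement, the same statements hold with $\mu_T$ and $\mu_R$ in \eqref{Gamma} multiplied by $\frac L{L-1}$.
\end{theorem}

Fix a code. Choose a nonempty set $\mathcal S\subset[L]$ and an index $\ell_0\in[L]\setminus\mathcal S$. The files in $\mathcal S$ will be resampled, and the remaining files $V=(W_\ell)_{\ell\notin\mathcal S}$ will be kept fixed.

We construct a Markov chain of libraries $W^{(0)},W^{(1)},\ldots,W^{(b)}$, independent of the gains and the noises. The library $W^{(0)}$ is uniform. Given $W^{(0)},\ldots,W^{(a)}$, the library $W^{(a+1)}$ is uniform among all libraries that give the same value of $(V,Z_a)$ as $W^{(a)}$. Every $W^{(a)}$ is then uniform, all of them share $V$, and
\begin{equation}\label{agree}
Z_a(W^{(a)})=Z_a(W^{(a+1)}),\qquad 0\le a\le b-1 .
\end{equation}
We attach $W^{(j)}$ to user $j$. By \eqref{agree}, the two path users of a BS agree on the content of its cache.

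Let $S_j$ consist of the cache of user $j$ and the caches of the BSs in $\mathcal M_j\setminus\{j-1,j\}$, all computed from $W^{(j)}$. Write $S_{(p,q)}=(S_{p+1},\ldots,S_{q-1})$. We measure the change of the library between positions $p<q$ by
\begin{equation}
v(p,q)\triangleq H\big(W^{(q)},S_{(p,q)}\,\big|\,W^{(p)}\big).
\end{equation}
A single step changes the library by a known amount, and the total change is bounded:
\begin{align}
v(a,a+1)&=|\mathcal S|F-H(Z_a|V),\label{step}\\
v(0,b)&\le|\mathcal S|F+\sum_{j=1}^{b-1}H(S_j|V).\label{total}
\end{align}

Let $p<j<q$. By the Markov property, adding $(W^{(p)},S_{(p,j)})$ to the conditioning in $v(j,q)$ does not change its value. Since $S_j$ is a function of $W^{(j)}$, the chain rule gives
\begin{align}
v(p,j)+v(j,q)&=H\big(W^{(j)},W^{(q)},S_{(p,q)}\,\big|\,W^{(p)}\big)\nonumber\\
&=v(p,q)+H\big(W^{(j)}\,\big|\,W^{(p)},W^{(q)},S_{(p,q)}\big).\label{split}
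\end{align}
The next lemma bounds the last term. It is the only step that uses the channel.

\begin{lemma}\label{lem:key}
Let $\eta=1+P_eF$. There is a constant $c$, depending only on $b$, $D$ and $\gamma$, such that the numbers
\begin{equation}\label{Delta}
\Delta_k\triangleq T\big(\log(1+P)+c\big)-F+I(W_{\ell_0};U_k)+\eta,\qquad 1\le k\le b-1,
\end{equation}
are nonnegative and satisfy, for all $0\le p<j<q\le b$,
\begin{equation}\label{key}
H\big(W^{(j)}\,\big|\,W^{(p)},W^{(q)},S_{(p,q)}\big)\le|\mathcal S|\Big(\eta+\sum_{p<k<q,\ k\ne j}\Delta_k\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The number $\Delta_k$ is the part of the signal space of user $k$ that remains for interference once its own file has been delivered.

To illustrate the argument, take the linear network with $b=4$, no user caches and a single resampled file. Suppose that each BS stores $\mu F$ bits of that file. Normalize by $F$ and ignore the lower-order terms, so that $\Delta_k=1/d-1$. Each step of the chain contributes $1-\mu$. Joining two single steps costs nothing, because the sum in \eqref{key} is empty. Hence $v(0,2)=v(2,4)=2(1-\mu)$. Joining these two halves costs at most $\Delta_1+\Delta_3$. Since $v(0,4)\le1$, we obtain
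\begin{equation}
4(1-\mu)-2(1/d-1)\le1 .
\end{equation}
This is the line through $\mathsf P_1$ and $\mathsf P_2$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:conv}]
Starting from $(0,b)$, split every interval $(p,q)$ with $q-p\ge2$ at $j=p+\lfloor(q-p)/2\rfloor$. There are $b-1$ splits in total. The split of $(p,q)$ contributes $q-p-2$ terms $\Delta_k$ through \eqref{key}. Let $w_k$ be the number of times that $\Delta_k$ occurs.

We claim that $\sum_kw_k=\beta(b)$. The total number of terms is $0$ for $b=1$, so it suffices to check that
\begin{equation}
\beta(b)=\beta(\lfloor b/2\rfloor)+\beta(\lceil b/2\rceil)+b-2\qquad(b\ge2).
\end{equation}
If $2^k\le b\le2^{k+1}$ with $k\ge1$, both halves lie between $2^{k-1}$ and $2^k$. The right-hand side is then $(k-1)b-2^{k+1}+4+b-2=\beta(b)$, as claimed.

Summing \eqref{split} over all splits and applying Lemma \ref{lem:key} gives
\begin{equation}
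\sum_{a=0}^{b-1}v(a,a+1)-v(0,b)\le|\mathcal S|\Big((b-1)\eta+\sum_kw_k\Delta_k\Big).
\end{equation}
We substitute \eqref{step} and \eqref{total} and divide by $|\mathcal S|F$:
\begin{equation}\label{master}
b-1-\sum_{a=0}^{b-1}\frac{H(Z_a|V)}{|\mathcal S|F}-\sum_{j=1}^{b-1}\frac{H(S_j|V)}{|\mathcal S|F}\le\frac{(b-1)\eta}F+\sum_kw_k\frac{\Delta_k}F .
\end{equation}
It remains to choose $\mathcal S$ and $\ell_0$.

For a file-wise placement, take $\mathcal S=\{\ell\}$ and average over all ordered pairs $(\ell,\ell_0)$ of distinct indices. Here $H(Z_a|V)=H(Z_{a,\ell})$, whose average is at most $\mu_TF$. In the same way, the average of $H(S_j|V)$ is at most $((D-2)\mu_T+\mu_R)F$. The average of the left-hand side of \eqref{master} is therefore at least
\begin{equation}
b-1-b\mu_T-(b-1)\big((D-2)\mu_T+\mu_R\big)=\Gamma_b .
\end{equation}

For a joint placement, take $\mathcal S=[L]\setminus\{\ell_0\}$ and average over $\ell_0$. We now use $H(Z_a|V)\le\mu_TLF$ and $H(S_j|V)\le((D-2)\mu_T+\mu_R)LF$. Since $|\mathcal S|=L-1$, we obtain $\Gamma_b$ with both cache sizes multiplied by $\frac L{L-1}$.

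In either case $\ell_0$ is uniform on $[L]$. The files are independent, so $\sum_\ell I(W_\ell;U_k)\le H(U_k)\le\mu_RLF$. Hence the average of $I(W_{\ell_0};U_k)$ is at most $\mu_RF$. Now let $F\to\infty$ along codes of rate $R>0$, so that $\eta/F\to0$. Then \eqref{master} and the nonnegativity of $\Delta_k$ give
\begin{equation}
\Gamma_b\le\beta(b)\,\theta\quad\text{and}\quad 0\le\theta,\qquad\text{where }\theta=\frac{\log(1+P)+c}{R}-1+\mu_R .
\end{equation}
Since $\beta(2)=0$, we must have $\Gamma_2\le0$. For $b\ge3$ we have $\beta(b)>0$, and \eqref{convbound} follows.
\end{IEEEproof}

\begin{remark}
The proof uses demands in which all users but one request the file $W_{\ell_0}$. This is only a convenience. If the placement is file-wise and $L$ exceeds the number of users, we can assign a different fixed file $\ell_k$ to each user $k$ and average over the assignments. The bound is unchanged, so it also holds when only distinct demands have to be served.
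\end{remark}

\subsection{Optimal Per-User DoF of the Linear Network}
\begin{theorem}\label{thm:exact}
Consider the linear network with $K\ge2$ users and $L\ge2$ files.
\begin{enumerate}
\item Under file-wise placement, a positive rate is achievable if and only if $2\mu_T+\mu_R\ge1$. In that case $d$ is given by \eqref{main}, and
\begin{equation}
\big|\,C(P)-d\log P\,\big|\le c\qquad\text{for all }P\ge1,
\end{equation}
where $c$ does not depend on $P$ or $L$. If $\mu_T+\mu_R<1$, then $c$ can also be chosen independently of $K$.
\item If $2\mu_T+\mu_R\ge1$, then $d_{\rm joint}\to d$ as $L\to\infty$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The network contains a path with $b$ BSs for every $2\le b\le K+1$, and $D=2$. Thus $\Gamma_b=b(1-\mu_T-\mu_R)-(1-\mu_R)$, and in particular $\Gamma_2=1-2\mu_T-\mu_R$. If $\Gamma_2>0$, no positive rate is achievable. Otherwise we take the best $b$ in \eqref{convbound} and obtain $C(P)\le(\log(1+P)+c)/\delta$. This matches Theorem \ref{thm:ach} up to a constant.

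Suppose that $\mu_T+\mu_R<1$. For all large $K$, the ratio $\mu_T/(1-\mu_R)$ falls on the same segment $\mathsf P_k\mathsf P_{k+1}$. The scheme then uses chains shorter than $2^{k+1}$, and the matching bound is the one with $b=2^{k+1}$. Neither constant depends on $K$.

For the second statement, note that $d_{\rm joint}\ge d$. The bound of Theorem \ref{thm:conv} for joint placement tends to the file-wise bound as $L\to\infty$.
\end{IEEEproof}

\begin{remark}
For $\mu_R=0$, the optimal curve is the polygon $\mathsf P_1\cdots\mathsf P_{k_0}\mathsf Q$, followed by the constant $1$. As $K\to\infty$, every $\mathsf P_k$ becomes a corner point. Along the limiting curve,
\begin{equation}
\frac1d-1=(1+o(1))\,\frac{1-\mu_T}{\log\frac1{1-\mu_T}}\qquad\text{as }\mu_T\to1 .
\end{equation}
\end{remark}

\begin{remark}
The optimal scheme uses the user caches only to shorten the files. Thus, unlike in the shared-link network \cite{MN}, coded multicasting gives no additional DoF here. This holds even if the users store nonlinear functions of each file.
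\end{remark}

\begin{remark}
Theorem \ref{thm:conv} is tight for every $D$. Give each user of the linear network $D-2$ additional BSs that no other user hears. Suppose that $D\mu_T+\mu_R\ge1$ and that $\rho=1-(D-2)\mu_T-\mu_R$ is positive. Let the additional BSs of a user store disjoint parts of each file, and deliver these parts first, without interference. Apply Theorem \ref{thm:ach} to the remaining fraction $\rho$. This gives $1/d=(D-2)\mu_T+\rho f_K(\mu_T/\rho)$, which equals $1-\mu_R+\max_{3\le b\le K+1}[\Gamma_b]^+/\beta(b)$.
\end{remark}

\subsection{Upper Bound for the Grid Network}
For a placement that is not specified in advance, the only bound given in \cite{CT} is $d\le1$. Theorem \ref{thm:conv} improves on it whenever $3\mu_T+\mu_R<1$ and the grid is large enough.

\begin{corollary}\label{cor:gridconv}
In the $n\times n$ grid network with $n\ge2$, under file-wise placement,
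\begin{equation}
\frac1d\ge1-\mu_R+\max_{3\le b\le n+1}\frac{\big[\,b(1-3\mu_T-\mu_R)-(1-2\mu_T-\mu_R)\,\big]^+}{\beta(b)} .
\end{equation}
In particular, let $\mu_R=0$, $\frac14\le\mu_T<\frac13$ and $\varepsilon=1-3\mu_T$. If $n\ge2/\varepsilon$, then
\begin{equation}
\frac1d\ge1+\frac{\varepsilon}{2\log(1/\varepsilon)} .
\end{equation}
\end{corollary}
\begin{IEEEproof}
A row of users and an adjacent row of BSs contain a path with $b$ BSs for every $b\le n+1$, and $D=4$. This gives the first bound. For the second, take $b=2^m$ with $m=\lceil\log(1/\varepsilon)\rceil\ge2$, so that $1/\varepsilon\le b<2/\varepsilon$. Then $\Gamma_b\ge b\varepsilon-\frac12\ge b\varepsilon/2$. Also, $\beta(b)=(m-2)b+2\le(m-1)b<b\log(1/\varepsilon)$.
\end{IEEEproof}

\section{Conclusion}
We determined the per-user DoF of the linear cellular network with caches at the BSs and the users, for all network sizes and cache sizes, together with its capacity to within a constant gap. The optimal placement is uncoded and has gaps at all dyadic spacings. The same dyadic structure appears in the converse, which resamples the library along a path and splits the path in halves. Two questions remain open. One is whether coding across files helps when the library is small. The other is the exact tradeoff when each user hears more than two shared BSs, as in the grid. There, Corollaries \ref{cor:gridach} and \ref{cor:gridconv} do not meet.

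\appendix[Proof of Lemma \ref{lem:key}]
We write $Y_k$, $X_a$ and $N_k$ for sequences of length $T$, and we let $h_0=T\log(\pi e)$ be the differential entropy of a noise sequence. Products of gains and sequences are taken symbol by symbol.

\subsection{The Space Left for Interference}
Consider the real network, with any demand in which user $k$ requests file $\ell_0$. Let $\pi_t$ be the conditional mean, given $\mathbf H$, of $\sum_{a\in\mathcal M_k}|x_a(t)|^2$. By the Cauchy--Schwarz inequality and the Gaussian bound on entropy,
\begin{equation}
h(Y_k|\mathbf H)-h_0\le\sum_{t=1}^T\mathbb E\log\Big(1+\pi_t\sum_{a\in\mathcal M_k}|h_{k,a}(t)|^2\Big)\le T\big(\log(1+P)+c_1\big).
\end{equation}
The last step uses $1+xy\le(1+x)(1+y)$, Jensen's inequality with $\frac1T\sum_t\mathbb E\pi_t\le DP$, and \eqref{gamma}. The constant $c_1$ depends only on $D$ and $\gamma$. By Fano's inequality,
\begin{equation}
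I(W_{\ell_0};Y_k|U_k,\mathbf H)\ge F-I(W_{\ell_0};U_k)-\eta .
\end{equation}
Subtracting, we obtain
\begin{equation}\label{room}
0\le h(Y_k|U_k,W_{\ell_0},\mathbf H)-h_0\le T\big(\log(1+P)+c_1\big)-F+I(W_{\ell_0};U_k)+\eta .
\end{equation}
The first inequality holds because $N_k$ is independent of the library and the gains. It shows that $\Delta_k\ge0$ for every $c\ge c_1$.

\subsection{Running the Code on the Chain of Libraries}
Fix $p<j<q$ and $\ell\in\mathcal S$, and put $\Omega=(W^{(p)},W^{(q)},S_{(p,q)})$. Consider the demand in which user $j$ requests file $\ell$ and all other users request file $\ell_0$.

For each $k$ with $p<k<q$, let $Y_k$ be the signal that user $k$ receives under this demand when the library is $W^{(k)}$. We use the same gains $\mathbf H$ for all $k$ and independent noises $N_k$. For each single $k$, the triple $(W^{(k)},Y_k,\mathbf H)$ has the same distribution as in the real network. Consequently, \eqref{room} applies to every $k\ne j$, and user $j$ decodes $W^{(j)}_\ell$ with error probability at most $P_e$.

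Let $X_a$ be the codeword of BS $a$ when its cache holds the common value in \eqref{agree}. Then
\begin{equation}\label{Yk}
Y_k=A_kX_{k-1}+B_kX_k+G_k+N_k,\qquad p<k<q,
\end{equation}
where $A_k=h_{k,k-1}$ and $B_k=h_{k,k}$. The term $G_k$ collects the signals of the other BSs heard by user $k$, so it is a function of $(S_k,\mathbf H)$. Moreover, $X_p$ is a function of $(W^{(p)},\mathbf H)$, and $X_{q-1}$ is a function of $(W^{(q)},\mathbf H)$. Hence $X_p$, $X_{q-1}$ and all the $G_k$ are determined by $(\Omega,\mathbf H)$.

Let $\mathcal K=\{k:p<k<q,\ k\ne j\}$. We solve \eqref{Yk} for $X_k$ successively for $k=p+1,\ldots,j-1$, and for $X_{k-1}$ successively for $k=q-1,\ldots,j+1$. Substituting the resulting expressions for $X_{j-1}$ and $X_j$ into the equation for $Y_j$ gives
\begin{equation}
Y_j=\phi(\Omega,\mathbf H,Y_{\mathcal K})+N_j+\sum_{k\in\mathcal K}g_kN_k
\end{equation}
for some function $\phi$. Each $g_k(t)$ is, up to sign, a product of at most $2b$ gains and inverse gains. Therefore
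\begin{equation}\label{recon}
h(Y_j|Y_{\mathcal K},\Omega,\mathbf H)-h_0\le\sum_{t=1}^T\mathbb E\log\Big(1+\sum_{k\in\mathcal K}|g_k(t)|^2\Big)\le T\,|\mathcal K|\,c_2,
\end{equation}
where $c_2=1+4b\gamma$. Here we used $\log(1+\sum_k|g_k|^2)\le\sum_k\big(1+2\big|\log|g_k|\big|\big)$ and \eqref{gamma}.

\subsection{Completing the Bound}
The variable $\Omega$ determines $W_{\ell_0}$ and the cache $U_k(W^{(k)})$ of each user $k$ with $p<k<q$. The gains are independent of all the libraries. Fano's inequality for user $j$ therefore gives
\begin{align}
H(W^{(j)}_\ell|\Omega)&\le\eta+I(W^{(j)}_\ell;Y_{\mathcal K},Y_j\,|\,\Omega,\mathbf H)\nonumber\\
&\le\eta+h(Y_{\mathcal K},Y_j\,|\,\Omega,\mathbf H)-(|\mathcal K|+1)h_0\label{s2}\\
&\le\eta+\sum_{k\in\mathcal K}\big[h(Y_k|U_k,W_{\ell_0},\mathbf H)-h_0\big]+\big[h(Y_j|Y_{\mathcal K},\Omega,\mathbf H)-h_0\big]\label{s3}\\
&\le\eta+\sum_{k\in\mathcal K}\Delta_k .\label{s4}
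\end{align}
Step \eqref{s2} holds because only the noise remains random once all the libraries and the gains are given. Step \eqref{s3} uses the chain rule and drops conditioning. Step \eqref{s4} follows from \eqref{room} and \eqref{recon}, with $c=c_1+c_2$ in \eqref{Delta}.

The left-hand side depends only on the chain of libraries, not on the demand used to bound it. We may therefore sum \eqref{s4} over $\ell\in\mathcal S$. The files of $W^{(j)}$ outside $\mathcal S$ form $V$, which is determined by $\Omega$. This proves \eqref{key}.

\end{document}
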